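\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\sym}{\mathcal S}
\newcommand{\OO}{\mathrm O}

\begin{document}

\title{A short proof of generalized identifiability of sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a general sum of $r$ squares of complex forms of a given degree. A theorem of Ottaviani and Turatti states that, under a rank condition on a stacked Hessian matrix, the decompositions of $f$ form one $\OO(r)$-orbit and the variety of such sums has the expected dimension. We prove both conclusions with a single Taylor expansion. Its first order term determines the span of the forms being squared, and its second order term determines a quadratic form for which they are orthonormal. The same computation gives the criterion for a specific $f$.
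\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge 1$, let $d\ge 2$ be even, and write $\sym^d\CC^{n+1}$ for the complex forms of degree $d$ in $x_0,\dots,x_n$. Put $V=\sym^{d/2}\CC^{n+1}$ and $N=\dim V=\binom{n+d/2}{n}$. The decompositions of a form $f$ as a sum of $r$ squares are the points of the fibre over $f$ of
$$
\psi\colon V^r\to\sym^d\CC^{n+1},\qquad (f_1,\dots,f_r)\mapsto f_1^2+\dots+f_r^2 .
$$
The closure of the image of $\psi$ is the affine $r$-secant variety $\sigma_r=\sigma_r(\mathrm{Sq}_{d,n})$ of the variety of squares. The complex orthogonal group $\OO(r)$ has dimension $\binom r2$ and acts on every fibre, so one expects $\dim\sigma_r=rN-\binom r2$ as long as $\sigma_r$ is a proper subvariety.

\begin{Definition}
A form $f$ is \emph{$\OO(r)$-identifiable} if $\psi^{-1}(f)$ is a single $\OO(r)$-orbit and $f$ is not a sum of fewer than $r$ squares. When this holds on a dense open subset of $\sigma_r$, we call $\sigma_r$ \emph{generically $\OO(r)$-identifiable}.
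\end{Definition}

\begin{Definition}
Given $f_1,\dots,f_r\in V$, let $I$ be the ideal they generate, so that $I_d=f_1V+\dots+f_rV$. Choose a basis $H_1,\dots,H_m$ of the space $I_d^\perp$ of linear functionals on $\sym^d\CC^{n+1}$ that vanish on $I_d$, and a basis $t_1,\dots,t_N$ of $V$. The \emph{stacked Hessian} of $f_1,\dots,f_r$ is the $N\times mN$ matrix
$$
\Big(\ \big(2H_1(t_it_j)\big)_{i,j}\ \Big|\ \cdots\ \Big|\ \big(2H_m(t_it_j)\big)_{i,j}\ \Big),
$$
whose blocks are the Hessians of the quadratic forms $v\mapsto H_p(v^2)$ on $V$.
\end{Definition}

Ferguson, Ottaviani, Safey El Din and Turatti proved that for $r\le n$ the general fibre of $\psi$ consists of finitely many orbits, and of just one if moreover $r=2$ \cite[Theorems 1.4 and 1.5]{FOST}. Uniqueness of real decompositions, where positivity is available, is studied in \cite{Blo}. In Section \ref{sec:ident} we give a short proof of the main theorem of Ottaviani and Turatti \cite[Theorem 3.8]{OT}, which reads as follows.

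\begin{restatable*}{Theorem}{maintheorem}\label{thm:main}
Suppose that, for general $f_1,\dots,f_r\in V$, the stacked Hessian has $m\ge1$ blocks and rank $N-r$. Then $\sigma_r$ is generically $\OO(r)$-identifiable and $\dim\sigma_r=rN-\binom r2$.
\end{restatable*}

The condition $m\ge 1$ says that the matrix is not empty, and is tacit in \cite{OT}. The empty case is settled in Remark \ref{rem:empty}.

The proof in \cite{OT} goes through three propositions. They show that the tangential contact locus is a linear space, that the products $f_if_j$ are linearly independent, and that a second orbit would enlarge the contact locus \cite[Propositions 3.3, 3.5 and 3.7]{OT}. The last two assume $\dim I_d=rN-\binom r2$. This equality is the dimension statement of the theorem, and the argument written there does not derive it from the rank condition, so that route needs a further step.

Our proof needs neither this equality nor the independence of the products. We evaluate an equation of $\sigma_r$ along an explicit curve through $f$ and read off two coefficients. They give identifiability directly, and the dimension follows because the fibre is then known. The use of the first coefficient is not new: it is the contact locus argument of \cite{CC,COV14}, as adapted to squares in \cite{OT}; see also \cite[\S 5]{BBS} for special points. The second coefficient is an instance of the classical second fundamental form \cite{GH}. Our contribution is the observation that it forces the matrix relating two decompositions to be orthogonal.

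The same lines prove the criterion for a specific form (Theorem \ref{thm:specific}), which \cite{OT} obtains, following \cite{COV}, from the abstract secant variety and Zariski's Connectedness Theorem. In Section \ref{sec:ternary} we recover the applications in \cite{OT} to $r\le n+1$ and to ternary forms.

\section{Identifiability from a Taylor expansion}\label{sec:ident}

Let $f\in\sigma_r$, and let $P$ be a polynomial function on $\sym^d\CC^{n+1}$ vanishing on $\sigma_r$. Expand it at $f$ as
\begin{equation}\label{eq:taylor}
P(f+y)=H(y)+Q(y)+(\text{terms of degree at least $3$ in $y$}),
\end{equation}
with $H$ linear and $Q$ quadratic. By the definition of the Zariski tangent space, the functionals $H$ arising in this way are exactly those vanishing on $T_f\sigma_r$. At a general point this space is given by Terracini's Lemma \cite{Ter}.

\begin{Lemma}[Terracini]\label{lem:terracini}
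If $f_1,\dots,f_r\in V$ are general and $f=\sum f_i^2$, then $T_f\sigma_r=I_d$.
\end{Lemma}
\begin{proof}
The differential $(h_i)\mapsto 2\sum f_ih_i$ of $\psi$ has image $I_d$. A dominant morphism of complex varieties has surjective differential at a general point \cite[III, 10.4 and 10.5]{Har}.
\end{proof}

The only computation we need is the following. For a row vector $a\in\CC^r$ we have $aa^T=\sum a_i^2$.

\begin{Proposition}\label{prop:curve}
Let $f=\sum_{i=1}^r g_i^2$ be any decomposition, and let $H,Q$ be as in \eqref{eq:taylor}. For all $a\in\CC^r$ and $v\in V$, the form $u=\sum a_ig_i$ satisfies
\begin{align}
H(uv)&=0,\label{eq:first}\\
(aa^T)\,H(v^2)&=-4\,Q(uv).\label{eq:second}
\end{align}
\end{Proposition}
\begin{proof}
For every $s\in\CC$ the polynomial $P$ vanishes at
$$
\sum_{i=1}^r(g_i+sa_iv)^2=f+2s\,uv+s^2(aa^T)\,v^2 .
$$
Substitute this in \eqref{eq:taylor} and take the coefficients of $s$ and $s^2$.
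\end{proof}

The right-hand side of \eqref{eq:second} depends on $u$, but not on the decomposition used to write $u$. This gives the theorem.

\maintheorem

\begin{proof}
Let $f=\sum f_i^2$ with $f_i$ general. The $f_i$ are linearly independent, since $r\le N$. The left kernel of the stacked Hessian is
$$
K=\{u\in V\mid H(uv)=0\text{ for all }H\in I_d^\perp,\ v\in V\}.
$$
It contains the $f_i$ and has dimension $r$, so $K=\langle f_1,\dots,f_r\rangle$.

Let $f=\sum_{i=1}^r g_i^2$ be any decomposition. By Lemma \ref{lem:terracini}, every $H\in I_d^\perp$ occurs in an expansion \eqref{eq:taylor}. Hence \eqref{eq:first} gives $g_i\in K$, that is, $g_i=\sum_jM_{ij}f_j$ for some $r\times r$ matrix $M$.

Since $m\ge1$ and the squares span $\sym^d\CC^{n+1}$, we can choose $P$ and $v$ with $H(v^2)\ne0$. For $a\in\CC^r$, apply \eqref{eq:second} to both expressions of $u=\sum_i a_ig_i=\sum_j(aM)_jf_j$. We get
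$$
aa^T=-\frac{4\,Q(uv)}{H(v^2)}=(aM)(aM)^T .
$$
As $a$ is arbitrary, $M\in\OO(r)$.

Thus $\psi^{-1}(f)$ is the orbit of $(f_1,\dots,f_r)$. Since the $f_i$ are independent, no $g_i$ is zero, so $f$ is not a sum of fewer squares. For the same reason the orbit is free, so it has dimension $\binom r2$. This is the general fibre of the dominant map $\psi\colon V^r\to\sigma_r$, whence $\dim\sigma_r=rN-\binom r2$.
\end{proof}

\begin{Remark}\label{rem:empty}
If one allows $m=0$, the rank condition becomes $r=N$. Then $\sigma_r=\sym^d\CC^{n+1}$, while $rN-\binom r2=\dim\sym^2V$. For $d=2$ these dimensions agree, and a nondegenerate quadratic form is $\OO(N)$-identifiable by the definition of $\OO(N)$, so the conclusion holds. For $d\ge4$ the surjection $\sym^2V\to\sym^d\CC^{n+1}$ has a kernel, because $x_0^{d/2}\cdot x_0^{d/2-2}x_1^2=(x_0^{d/2-1}x_1)^2$. The dimension formula is then false, so this case has to be excluded.
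\end{Remark}

The argument applies equally to a given form.

\begin{Theorem}\label{thm:specific}
Let $f=\sum_{i=1}^rf_i^2$ satisfy $\dim T_f\sigma_r=\dim I_d$. If the stacked Hessian of $f_1,\dots,f_r$ has $m\ge1$ blocks and rank $N-r$, then $f$ is $\OO(r)$-identifiable.
\end{Theorem}
\begin{proof}
In proving that $f$ is identifiable in Theorem \ref{thm:main}, we used generality only to know that $T_f\sigma_r=I_d$ and that the $f_i$ are independent. Here \eqref{eq:first} gives $I_d\subset T_f\sigma_r$, so the two spaces are equal. If $\sum b_if_i=0$, then \eqref{eq:second} with $H(v^2)\neq0$ gives $(a+b)(a+b)^T=aa^T$ for all $a$, so $b=0$.
\end{proof}

The hypothesis on $T_f\sigma_r$ holds in the setting of \cite[Theorem 3.9]{OT}, where $f$ is a smooth point of $\sigma_r$ and both $\sigma_r$ and $I_d$ are assumed to have dimension $rN-\binom r2$. The smaller matrix in part (2) of that theorem has the same rank as the stacked Hessian: in a basis of $V$ starting with $f_1,\dots,f_r$, it is obtained by deleting zero rows and columns.

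\section{Complete intersections and ternary forms}\label{sec:ternary}

For $r\le n+1$ the rank condition follows from standard properties of complete intersections. This gives the next result, which is proved in \cite[Proposition 3.10]{OT} by a computation at the Fermat form. For $n\ge2$, the inequality below is the condition $d\ge 2+\frac4{n-1}$ used there.

\begin{Proposition}\label{prop:ci}
Suppose that $r\le n$, or that $r=n+1$ and $(n+1)(d/2-1)\ge d$. Then $\sigma_r$ is generically $\OO(r)$-identifiable, of dimension $rN-\binom r2$.
\end{Proposition}
\begin{proof}
General $f_1,\dots,f_r$ form a regular sequence. Put $A=\CC[x_0,\dots,x_n]/I$. If $r\le n$, then $A$ is Cohen--Macaulay of positive dimension, so its socle is zero. If $r=n+1$, then $A$ is Artinian Gorenstein, and its socle is its top graded piece, of degree $(n+1)(d/2-1)\ge d$; see \cite[Chapters 18 and 21]{Eis}.

In both cases a nonzero homogeneous element of $A$ of degree less than $d$ has nonzero product with some linear form, hence has a nonzero multiple in $A_d$. Applied to $1$, this gives $m=\dim A_d\ge1$. Applied in degree $d/2$, it shows that the left kernel $K=\{u\in V\mid uV\subset I_d\}$ equals $\langle f_1,\dots,f_r\rangle$. So the stacked Hessian has rank $N-r$, and Theorem \ref{thm:main} applies.
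\end{proof}

\begin{Corollary}[{\cite[Corollary 3.12]{OT}}]
If $n=2$ and $\sigma_r\neq\sym^d\CC^3$, then $\sigma_r$ is generically $\OO(r)$-identifiable.
\end{Corollary}
\begin{proof}
A general form of even degree in $n+1$ variables is a sum of at most $2^n$ squares \cite[Theorem 4]{FOS}, so $r\le3$. Proposition \ref{prop:ci} covers $r\le2$. If $r=3$, Lemma \ref{lem:terracini} gives $A_d\ne0$ in the notation above. Hence $d$ is at most the top degree $3(d/2-1)$ of $A$, and Proposition \ref{prop:ci} applies again.
\end{proof}

\end{document}
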